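# Sharp blow-up rates and an isoperimetric constant for the semiclassical regularity of projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafleche proved by compactness that the quantum Besov norms $\dot{\mathcal B}^s_{p,q}$ of orthogonal projections of rank $h^{-d}$ diverge as $h\to0$ if $sp>1$, or if $sp=1$ and $q<\infty$. We find the optimal rate for all $0<s<2$ and $1\le p,q\le\infty$. It has a second transition, at $sp=2$. On the critical Sobolev line $sp=1$ we find the sharp asymptotic constant, which is isoperimetric. We also prove Lafleche's conjecture that the divergence holds for non-self-adjoint projections with no further assumption.

## 1. Introduction

Let $d\ge1$ and $h=2\pi\hbar$, where $N=h^{-d}$ is a large integer. Put $\Lambda=\log(1/h)$. Let $\mathcal E_h$ be the set of bounded operators $E$ on $L^2(\mathbb R^d)$ of rank $N$ with $E^2=E$, so that $h^d\operatorname{Tr}E=1$. Let $\mathcal P_h\subset\mathcal E_h$ consist of the self-adjoint ones.

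For $z=(x_0,\xi_0)\in\mathbb R^{2d}$ set
$$W_z=e^{i\xi_0\cdot x/\hbar-x_0\cdot\nabla},\quad T_zA=W_zAW_z^*,\quad \Delta_z=T_z-1,\quad \partial_jA=-\partial_{z_j}T_zA\big|_{z=0}.$$
The $\partial_jA$ are the commutators of $A$ with the components of $\nabla$ and $x/(i\hbar)$. Write $\|\cdot\|_p$ for the Schatten norm and $\|A\|_{\mathcal L^p}=h^{d/p}\|A\|_p$. Following [1, 2], put
$$\|A\|_{\dot{\mathcal B}^s_{p,q}}=\Big\||z|^{-s}\|\Delta_z^2A\|_{\mathcal L^p}\Big\|_{L^q(dz/|z|^{2d})},\qquad \|A\|_{\dot{\mathcal W}^{s,p}}^p=\int\frac{\|\Delta_zA\|^p_{\mathcal L^p}}{|z|^{2d+sp}}\,dz,$$
for $0<s<2$ and $0<s<1$ respectively. We omit the normalising factor $\gamma_{s,p}$ of [1]. For $s=1$ we use the equivalent norm $\|A\|_{\dot{\mathcal W}^{1,p}}=\sum_j\|\partial_jA\|_{\mathcal L^p}$. Implicit constants never depend on $h$ or on the operator, and $p'$ is the conjugate exponent of $p$.

### Previous results

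Lafleche's main theorem [1, Theorem 1] concerns $s\le1$. For $P_h\in\mathcal P_h$ it states that

- $\|P_h\|_{\dot{\mathcal B}^s_{p,q}}\to\infty$ if $sp>1$, or if $sp=1$ and $q<\infty$;
- $\|P_h\|_{\dot{\mathcal W}^{s,p}}\to\infty$ if $sp\ge1$ and $p>1$.

It gives no rate. For $\mathcal E_h$ it requires either $p\ge 2d/(d+s)$ or a uniform $\mathcal L^{2+\varepsilon}$ bound. The caption of Figure 2 in [1] conjectures that this restriction is unnecessary.

To my knowledge, two kinds of quantitative lower bound valid on all of $\mathcal P_h$ were known. The quantum Sobolev inequalities [2] give bounds of order one. The Bogomolny bound of Gopakumar, Headrick and Spradlin [3], $\|[a,P]\|_2^2\ge\operatorname{rank}P$ for an annihilation operator $a$, gives the sharp order $h^{-1/2}$ in $\dot{\mathcal W}^{1,2}$. Hölder's inequality extends this bound to $\dot{\mathcal W}^{1,p}$ for $p\ge2$.

For spectral projections of Schrödinger operators, there are upper bounds $O(h^{-1/p'})$ in $\dot{\mathcal W}^{1,p}$ and $O(1)$ in $\dot{\mathcal B}^{1/p}_{p,\infty}$ [1, 4, 5]. Two-sided $\dot{\mathcal W}^{1,p}$ bounds are known for the harmonic oscillator, including at low temperature [1, 6].

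### New results

**Theorem A (optimal rates).** Let $0<s<2$ and $1\le p,q\le\infty$. As $h\to0$,
$$\inf_{P\in\mathcal P_h}\|P\|_{\dot{\mathcal B}^s_{p,q}}\asymp\begin{cases}1,& sp<1,\\ \Lambda^{1/q},& sp=1,\\ h^{1/p-s},& 1<sp<2,\\ h^{-1/p}\,\Lambda^{-(1/p-1/q)_+},& sp=2,\\ h^{-s/2},& sp>2.\end{cases}$$

**Theorem B (non-self-adjoint projections).** Let $1\le p,q\le\infty$.

1. If $0<s<1$, or if $s=p=1$, Theorem A holds with $\mathcal E_h$ in place of $\mathcal P_h$.
2. The infima of $\|\cdot\|_{\dot{\mathcal W}^{1,p}}$ over $\mathcal E_h$ and over $\mathcal P_h$ both have order $h^{-\min(1/p',1/2)}$.
3. If $p>1$, then $\inf_{\mathcal E_h}\|E\|_{\dot{\mathcal B}^1_{p,q}}=h^{-\min(1/p',1/2)+o(1)}$.

Since $\|\cdot\|_{\dot{\mathcal B}^s_{p,p}}\le2\|\cdot\|_{\dot{\mathcal W}^{s,p}}$ for $s<1$, this proves Lafleche's conjecture.

Let $v_k$ be the volume of the unit ball of $\mathbb R^k$, and let $\Omega\subset\mathbb R^{2d}$ be the centred ball of volume one. Define
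$$K_d=2v_{2d-1}\operatorname{Per}(\Omega)=4d\,v_{2d-1}\,v_{2d}^{1/(2d)}.$$

**Theorem C (sharp constant).** Let $1<p<\infty$. Then
$$K_d\Lambda-C\log\Lambda\ \le\ \inf_{P\in\mathcal P_h}\|P\|^p_{\dot{\mathcal W}^{1/p,p}}\ \le\ K_d\Lambda+C.$$
The infimum over $\mathcal E_h$ is $(K_d+o(1))\Lambda$.

For $p=2$, this says that the Wigner function $f_P$ of every $P\in\mathcal P_h$ satisfies
$$\|(-\Delta)^{1/4}f_P\|_{L^2}^2\ge\pi^{-1}\operatorname{Per}(\Omega)\log(1/h)-C\log\log(1/h),$$
and that the leading constant is optimal.

Part 3 of Theorem B determines the exponent only. We make no claim about $\mathcal E_h$ for $s>1$, which is outside the range of [1].

The lower bounds in Theorems A and B rest on one inequality, Proposition 4, proved by following a localised winding number along the heat flow. The idea of counting only where a mollification is far from its target comes from the degree estimates of Bourgain, Brezis, Mironescu and Nguyen [7]. Theorem C uses a localised form of the Avron–Seiler–Simon index of a pair of projections [8].

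## 2. Preliminaries

In Sections 2–5 we conjugate by the dilation that reduces $T_z$ to the case $\hbar=1$. Put $R=N^{1/(2d)}=h^{-1/2}$. In the new units, let
$$[A]_{s,p,q}=\big\||z|^{-s}\|\Delta_z^2A\|_p\big\|_{L^q(dz/|z|^{2d})}.$$
The original Besov norm equals $(2\pi)^{s/2}R^sN^{-1/p}[A]_{s,p,q}$. The original $\dot{\mathcal W}^{1,p}$ norm equals $\sqrt{2\pi}\,RN^{-1/p}\sum_j\|\partial_jA\|_p$. So Theorem A asserts that the infimum of $M=N^{-1/p}[P]_{s,p,q}$ has, in the five cases, the order
$$R^{-s},\qquad R^{-s}(\log R)^{1/q},\qquad R^{s-2/p},\qquad(\log R)^{-(1/p-1/q)_+},\qquad1.\tag{1}$$

We use standard facts of phase-space analysis [9]. Let $d\lambda=(2\pi)^{-d}dw$, let $\gamma$ be the standard Gaussian density on $\mathbb R^{2d}$, and put $G_rA=\int\gamma(z)T_{rz}A\,dz$.

The transform $\widehat A(\zeta)=\operatorname{Tr}(AW_\zeta^*)$ satisfies $\|A\|_2=\|\widehat A\|_{L^2(\lambda)}$. The map $T_z$ multiplies $\widehat A$ by $e^{i\sigma(z,\zeta)}$, where $\sigma$ is the symplectic form, and $G_r$ multiplies it by $e^{-r^2|\zeta|^2/2}$.

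Let $\varphi_w$ be the Gaussian coherent states, and set
$$\widetilde A(w)=\langle\varphi_w,A\varphi_w\rangle,\qquad\operatorname{Op}(u)=\int u(w)|\varphi_w\rangle\langle\varphi_w|\,d\lambda.$$
Then $\operatorname{Op}(1)=1$, $\|\operatorname{Op}(u)\|_\infty\le\|u\|_\infty$, and
$$\operatorname{Op}(\widetilde A)=G_1A,\qquad\|\widetilde A\|^2_{L^2(\lambda)}=\operatorname{Tr}(A^*G_1A)\le\|A\|_2^2,\qquad\|G_rA\|_\infty\le r^{-2d}\|A\|_1.\tag{2}$$

**Lemma 1.** Put $\varepsilon_A(r)=\int\gamma(z)\|\Delta^2_{rz}A\|_p\,dz$. Then $\|A-G_rA\|_p\le\varepsilon_A(r)$, and
$$\|r^{-s}\varepsilon_A(r)\|_{L^t(dr/r)}\lesssim[A]_{s,p,q}\qquad(q\le t\le\infty).$$

*Proof.* Since $\gamma$ is even, $G_rA-A=\frac12\int\gamma(z)T_{-rz}\Delta^2_{rz}A\,dz$. This gives the first claim.

Let $g(\rho)$ be the mean of $|z|^{-s}\|\Delta_z^2A\|_p$ over $|z|=\rho$. Then $\|g\|_{L^q(d\rho/\rho)}\lesssim[A]_{s,p,q}$, and
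$$r^{-s}\varepsilon_A(r)=C\int_0^\infty u^{2d+s}e^{-u^2/2}g(ru)\,\frac{du}u.$$
Apply Young's inequality on the multiplicative group. ∎

**Lemma 2.** For bounded Lipschitz $u$,
$$\|[\operatorname{Op}(u),X]\|_2^2\le\operatorname{Lip}(u)^2\Big(\sum_j\|\partial_jX\|_2^2+2d\|X\|_2^2\Big).$$

*Proof.* The map $V\phi(w)=\langle\varphi_w,\phi\rangle$ is an isometry into $L^2(\lambda)$, and $[\operatorname{Op}(u),X]=V^*[u,VXV^*]V$. So the left side is at most
$$\operatorname{Lip}(u)^2\iint|v|^2\,|\langle\varphi_{w+v},X\varphi_w\rangle|^2\,d\lambda(w)\,d\lambda(v).$$
By (2) applied to $W_v^*X$,
$$\int|\langle\varphi_{w+v},X\varphi_w\rangle|^2d\lambda(w)=\int|\widehat X(\zeta)|^2e^{-|\zeta-v|^2/2}d\lambda(\zeta).$$
Integrating against $|v|^2d\lambda(v)$ gives $\int(|\zeta|^2+2d)|\widehat X|^2d\lambda$, as required. ∎

**Lemma 3.** Let $0\le m\le1$ on $\mathbb R^{2d}$, with $\int m\,d\lambda\le3N$ and $\int m^2d\lambda\ge N/2$. There is a real vector field $u$ with
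$$\|u\|_\infty\le C_dR,\qquad\operatorname{Lip}(u)\le C_d,\qquad\int m\operatorname{div}u\,d\lambda\ge N/4.$$

*Proof.* We use Lipschitz truncation [10]. Let $v$ be the convolution of $m$ with $w/(|S^{2d-1}||w|^{2d})$. Then $\operatorname{div}v=m$ and $\|\nabla v\|_{L^2}=\|m\|_{L^2}\lesssim\sqrt N$. Splitting the convolution at radius $R$ gives $\|v\|_\infty\lesssim R$.

Let $g$ be the Hardy–Littlewood maximal function of $|\nabla v|$. Then $\|g\|_{L^2}^2\lesssim N$. Outside a null set, the standard inequality
$$|v(w)-v(w')|\le C|w-w'|\,(g(w)+g(w'))$$
holds. Hence $v$ is $Ct$-Lipschitz on $S=\{g\le t\}$, up to a null set, and $\lambda(S^c)\lesssim N/t^2$.

Extend each component of $v|_S$ to $\mathbb R^{2d}$, preserving its Lipschitz and supremum bounds. The resulting field $u$ has $\nabla u=\nabla v$ almost everywhere on $S$. Therefore
$$\int m\operatorname{div}u\,d\lambda\ge N/2-C(1+t)N/t^2.$$
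Choose $t$ large, depending only on $d$. ∎

## 3. The main inequality and the lower bounds

Let $P$ be an orthogonal projection of rank $N$, and put $A_r=G_rP$. Then $0\le A_r\le1$ and $\operatorname{Tr}A_r=N$. Define
$$\mu(r)=\operatorname{Tr}P(P-A_r),\qquad\nu(r)=\#\{\text{eigenvalues of }A_r\text{ in }[\tfrac14,\tfrac34]\},$$
counted with multiplicity. By Plancherel, $\mu$ is nondecreasing.

**Proposition 4.** For every $a>0$, with $b=\max(a,1)$,
$$N\le C_d\Big(\mu(b)+\frac Ra\,\nu(a)+\int_a^b\frac{\nu(r)}{r^3}\,dr\Big).$$

*Proof.* We may assume $\mu:=\mu(b)\le c_0N$, where $c_0=c_0(d)$ is small. Fix a smooth $\psi:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Put
$$B=\psi(A_b),\qquad U_r=e^{2\pi i\psi(A_r)}.$$

*Step 1: derivatives of $U_r$.* Differentiating the Gaussian shows that $(z,r)\mapsto T_zA_r$ is smooth in trace norm, with $\|\partial_r^k\partial^\alpha A_r\|_\infty\lesssim r^{-k-|\alpha|}$. Write $e^{2\pi i\psi}-1\in C_c^\infty$ as a Fourier integral and use Duhamel's formula. This gives the same operator-norm bounds for $U_r$.

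The function $e^{2\pi i\psi}-1$ is supported in $[\frac13,\frac23]$. By continuity of eigenvalues, $T_zU_{r'}-1$ therefore has rank at most $\nu(r)$ for all $z$ and all $r'$ near $r$. First and second derivatives are limits of difference quotients, so they have rank at most $4\nu(r)$. Hence
$$\|\partial_r^k\partial^\alpha U_r\|_t\lesssim\nu(r)^{1/t}\,r^{-k-|\alpha|}\qquad(1\le k+|\alpha|\le2,\ \ t=1,2).\tag{3}$$

*Step 2: a test field.* We have $\int\gamma(z)\|\Delta_{bz}P\|_2^2\,dz=2\mu$. Also
$$A_b-P=\int\gamma(z)\Delta_{bz}P\,dz,\qquad\partial_jA_b=\frac1b\int(\partial_j\gamma)(z)\Delta_{bz}P\,dz.$$
Use Cauchy–Schwarz, $b\ge1$, and the standard bound $\|\psi(X)-\psi(Y)\|_2\le\operatorname{Lip}(\psi)\|X-Y\|_2$ for self-adjoint $X,Y$. Since $\psi(P)=P$, we obtain
$$\|B-P\|_2+\|\partial_jB\|_2\lesssim\sqrt\mu.\tag{4}$$

The function $m=\widetilde B$ satisfies $0\le m\le1$ and $\int m\,d\lambda=\operatorname{Tr}B\le3N$. By (2), $\|\widetilde P\|^2_{L^2(\lambda)}=N-\mu(1)\ge N-\mu$. So (4) gives $\int m^2d\lambda\ge N/2$ when $c_0$ is small.

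Take $u$ from Lemma 3 and put $f_j=\operatorname{Op}(u_j)$. Integration by parts gives $\operatorname{Tr}(f_j\partial_jY)=-\operatorname{Tr}(\operatorname{Op}(\partial_ju_j)Y)$ whenever $Y$ and $\partial_jY$ are trace class. Consequently
$$|\operatorname{Tr}(f_j\partial_jY)|\lesssim\|Y\|_1,\qquad-\sum_j\operatorname{Tr}(f_j\partial_jB)\ge N/4.\tag{5}$$

*Step 3: the localised winding number.* Put $X_j=U_r^*\partial_jU_r$ and
$$J(r)=\frac1{2\pi i}\sum_j\operatorname{Tr}(f_jX_j).$$
At $r=b$, Duhamel's formula reads $X_j=2\pi i\int_0^1e^{-2\pi i\theta B}(\partial_jB)e^{2\pi i\theta B}d\theta$. For $0\le\theta\le1$,
$$\|e^{2\pi i\theta B}f_je^{-2\pi i\theta B}-f_j\|_2\le2\pi\|[f_j,B]\|_2\lesssim\sqrt N$$
by Lemma 2 and (4). Thus $J(b)$ differs from $\sum_j\operatorname{Tr}(f_j\partial_jB)$ by $O(\sqrt{N\mu})$. By (5), $|J(b)|\ge N/8$ when $c_0$ is small.

At the other end, (3) and $\|f_j\|_\infty\lesssim R$ give $|J(a)|\lesssim R\nu(a)/a$.

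*Step 4: variation in $r$.* Let $r\le1$ and $Y=U_r^*\partial_rU_r$. Unitarity gives $\partial_rX_j=\partial_jY+[X_j,Y]$. Therefore
$$2\pi i\,J'(r)=\sum_j\Big(\operatorname{Tr}(f_j\partial_jY)+\operatorname{Tr}([f_j,X_j]Y)\Big).$$
By (3) and (5), the first term is $O(\nu(r)/r)$. Lemma 2 and Step 1 give
$$\|[f_j,X_j]\|_2\lesssim\nu(r)^{1/2}r^{-2},\qquad\|Y\|_2\lesssim\nu(r)^{1/2}r^{-1}.$$
Hence $|J'(r)|\lesssim\nu(r)r^{-3}$. Integrating from $a$ to $b$, an empty range if $a\ge1$, and using Step 3 completes the proof. ∎

### Proof of the lower bounds in Theorem A

Put $\beta(r)=r^{-s}N^{-1/p}\|P-A_r\|_p$. By Lemma 1, $\|\beta\|_{L^t(dr/r)}\lesssim M$ for $q\le t\le\infty$.

By (2), $\|A_{2R}\|_\infty\le\frac14$. Hence $\beta(2R)\gtrsim R^{-s}$, which settles the case $sp<1$.

All the quantities in (1) are bounded, so in the other cases we may assume that $M$ is smaller than a fixed small constant. Then $\mu(1)\le N\beta(1)$ can be absorbed into the left side of Proposition 4.

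For a unit vector $\phi$ in the spectral subspace counted by $\nu(r)$,
$$\|(P-A_r)\phi\|\ge\|(P-\tfrac12)\phi\|-\|(A_r-\tfrac12)\phi\|\ge\tfrac14.$$
So $P-A_r$ has at least $\nu(r)$ singular values of size at least $\frac14$.

If $p=\infty$, smallness of $M$ forces $\nu(1)=0$. This contradicts Proposition 4 with $a=1$, so $M\gtrsim1$.

If $p<\infty$, then $\nu(r)\le4^pNr^{sp}\beta(r)^p$, and therefore
$$1\lesssim Ra^{sp-1}\beta(a)^p+\int_a^1r^{sp-2}\beta(r)^p\,\frac{dr}r\qquad(0<a\le1).$$

- If $sp>2$, let $a\to0$ to get $1\lesssim M^p$.
- If $sp=2$, take $a=1/R$. Hölder's inequality gives $1\lesssim M^p(\log R)^{(1-p/q)_+}$.
- If $1<sp<2$, take $a=1/R$ to get $1\lesssim M^pR^{2-sp}$.
- If $sp=1$, the integral is $O(M^pR^{1/2})$ for $a\in[R^{-1/2},1]$. So either $M^p\gtrsim R^{-1/2}$, which is more than required, or $\beta\gtrsim R^{-1/p}$ on this whole interval. In the second case, taking the $L^q(dr/r)$ norm gives $M\gtrsim R^{-s}(\log R)^{1/q}$.

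These are the bounds (1). ∎

## 4. The upper bounds in Theorem A

Order the Hermite functions on $\mathbb R^d$ by level, that is, by total degree. Let $F_n$ be the projection onto the first $n$ of them, and put $L=n^{1/(2d)}$. The top occupied level $k$ satisfies $k+1\asymp L^2$.

Position and momentum change the level by one. So first and second derivatives of $F_n$ act within the levels $k-2,\dots,k+2$. These levels have total dimension $O(L^{2d-2})$, and position and momentum have norm $O(L)$ on them. Hence
$$\|\partial^\alpha F_n\|_t\lesssim L^{(2d-2)/t+|\alpha|}\qquad(|\alpha|=1,2,\ \ 1\le t\le\infty).\tag{6}$$
Since $\|\Delta_zF_n\|_\infty\le1$, we also have $\|\Delta_z^2F_n\|_p\le2\|\Delta_zF_n\|_1^{1/p}$. Together with (6), this gives
$$n^{-1/p}\|\Delta_z^2F_n\|_p\lesssim\Phi_L(|z|),\qquad\Phi_L(r)=\min\{L^{2-2/p}r^2,\ (r/L)^{1/p},\ 1\}.\tag{7}$$

**The case $sp<2$.** Take $P=F_N$. Split the Besov integral at $|z|=1/R$ and $|z|=R$, and use the three bounds in (7) in turn. This gives the first three orders in (1).

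For the remaining cases we use many separated pieces. Let $N=\sum_in_i$ and $L_i=n_i^{1/(2d)}$. We claim that some orthogonal projection $P$ of rank $N$ satisfies
$$\|\Delta_z^2P\|_p\lesssim\big\|\big(n_i^{1/p}\,\Phi_{L_i}(|z|)\big)_i\big\|_{\ell^p}.\tag{8}$$

To construct it, cut off the Hermite functions far from the origin and apply Gram–Schmidt. This approximates them in Schwartz space by an orthonormal family in $C_c^\infty$, so (6) and (7) persist. Translate the resulting projections in $x$ until their supports are more than $4R$ apart, and let $P$ be their sum.

For $|z|\le R$, the second differences of the summands have disjoint supports, which gives (8). For $|z|>R$, every $\Phi_{L_i}(|z|)$ equals $1$, and (8) is trivial.

**The case $sp>2$, or $sp=2$ and $q\le p$.** Take every $n_i=1$. Then $N^{-1/p}\|\Delta_z^2P\|_p\lesssim\min(|z|^2,1)$, so $M\lesssim1$.

**The case $sp=2$ and $q>p$.** Here $p>1$, because $s<2$. Let $k_*=\lfloor\frac12\log_2R\rfloor$. For each $1\le k\le k_*$, use $\lfloor N/(k_*4^{dk})\rfloor$ pieces of rank $4^{dk}$. The remaining rank is at most $2\sqrt N\lesssim N/k_*$, and we fill it with pieces of rank one. By (8),
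$$g(z):=\frac{\|\Delta_z^2P\|_p^p}{N|z|^2}\lesssim\frac1{k_*}\sum_{k=0}^{k_*}\min\{(2^k|z|)^{2p-2},(2^k|z|)^{-1}\}.$$
Thus $\sup g\lesssim1/k_*$ and $\int g\,dz/|z|^{2d}\lesssim1$. It follows that
$$M=\|g^{1/p}\|_{L^q(dz/|z|^{2d})}\lesssim k_*^{-(1/p-1/q)}.$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

The upper bounds follow from Section 4. For part 2, apply (6) to $F_N$ and to the sum of $N$ separated rank-one pieces.

For the lower bounds, let $E$ be an idempotent of rank $N$. Let $P$ be the orthogonal projection onto its range, and put $P'=T_zP$. Since $(1-P)E=0$ and $EP=P$,
$$(1-P)(\Delta_zE)P'=(1-P)P',\qquad(1-P')(\Delta_zE)P=-(1-P')P.\tag{9}$$
Consequently
$$\Delta_zP=(1-P)(\Delta_zE)P'+\big((1-P')(\Delta_zE)P\big)^*,\qquad\|\Delta_zP\|_p\le2\|\Delta_zE\|_p.\tag{10}$$
In operator norm, this comparison goes back to Kato [11, §I.6].

Iterating $\Delta_z=\frac12\Delta_{2z}-\frac12\Delta_z^2$ gives Marchaud's identity
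$$\Delta_zE=2^{-k}\Delta_{2^kz}E-\sum_{j=0}^{k-1}2^{-j-1}\Delta^2_{2^jz}E.\tag{11}$$

**Part 1 for $s<1$.** Let $k\to\infty$ in (11). Since $\sum_j2^{j(s-1)}<\infty$, (10) gives $[P]_{s,p,q}\lesssim[E]_{s,p,q}$. Now apply Theorem A.

**Part 2.** By (10), $\|\Delta_zP\|_p\le2|z|\sum_j\|\partial_jE\|_p$. This bounds $[P]_{1,p,\infty}$, and Theorem A gives the claim for $p\ne2$. For $p=2$, Plancherel and Fatou's lemma give
$$[P]_{1,2,2}\asymp\||\zeta|\widehat P\|_{L^2}\lesssim\sum_j\|\partial_jE\|_2,$$
and we use Theorem A with $q=2$.

**Part 3.** By (2) and $\operatorname{rank}E=N$,
$$\|G_{2R}E\|_p\le(2R)^{-2d/p'}\|E\|_1\le4^{-d/p'}\|E\|_p.$$
Since $p>1$, Lemma 1 yields $\|E\|_p\lesssim\|E-G_{2R}E\|_p\lesssim R[E]_{1,p,q}$. Splitting the Besov integral at $|z|=R$ now gives
$$R^s[E]_{s,p,q}\lesssim R[E]_{1,p,q}\qquad(0<s<1).$$
Apply part 1 with $s$ arbitrarily close to $1$.

**Part 1 for $s=p=1$.** Here the series in (11) cannot be summed in the Besov norm. We first control the large singular values of $E$.

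**Lemma 5.** One can write $E=E_0+E_1$ with $\|E_0\|_\infty\le2$ and $\|E_1\|_1\le4\|E-G_1E\|_1$.

*Proof.* Take a singular value decomposition $E=\sum_{j\le N}s_j|e_j\rangle\langle e_j'|$. Since $Ee_j=e_j$, we have $\langle e_i',e_j\rangle=\delta_{ij}/s_j$. So the spaces $\operatorname{span}(e_j,e_j')$ are mutually orthogonal. Put
$$E_1=\sum_j(s_j-2)_+|e_j\rangle\langle e_j'|,\qquad V=\sum_{s_j>2}|e_j\rangle\langle e_j'|,\qquad n=\operatorname{rank}V.$$

When $s_j>2$, the operator $|e_j\rangle\langle e_j|+|e_j'\rangle\langle e_j'|$ has norm $1+1/s_j\le\frac32$. Hence, for a unit vector $\phi$,
$$|\langle\phi,V\phi\rangle|\le\tfrac12\sum_{s_j>2}\big(|\langle e_j,\phi\rangle|^2+|\langle e_j',\phi\rangle|^2\big)\le\tfrac34.$$
By (2), $\|G_1V\|_\infty\le\frac34$. Also $\|G_1V\|_1\le n$. Therefore
$$\|E-G_1E\|_1\ge\operatorname{Tr}(V^*E)-|\operatorname{Tr}((G_1V)^*E)|\ge(2n+\|E_1\|_1)-(2n+\tfrac34\|E_1\|_1).\qquad∎$$

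Insert this decomposition into the first term on the right of (11). Apply the identity in (10) and average over $z$ with the Gaussian of width $r$. We obtain $A_r-P=Y_r+Z_r$, where
$$\|Y_r\|_\infty\le2^{3-k},\qquad\|Z_r\|_1\le\theta(r):=4\|E_1\|_1+\sum_{j=0}^{k-1}\varepsilon_E(2^jr).$$
For $k\ge6$ this gives $\mu(r)\le2^{3-k}N+\theta(r)$ and $\nu(r)\le8\theta(r)$.

Fix $k=k(d)$ large. Proposition 4 with $a=b=r$ yields
$$N/R\lesssim\theta(r)/r\qquad(1\le r\le R).$$
By Lemmas 1 and 5, the right side has norm $O([E]_{1,1,q})$ in $L^q([1,R],dr/r)$. Hence $N^{-1}[E]_{1,1,q}\gtrsim R^{-1}(\log R)^{1/q}$. This proves Theorem B. ∎

## 6. The lower bounds in Theorem C

We return to semiclassical units. **In Sections 6 and 7, $\|\cdot\|_p$ denotes the $\mathcal L^p$ norm**, $\tau=h^d\operatorname{Tr}$, and $G_r$ is defined with the semiclassical $T_z$. Put
$$I_t(A)=\int\|\Delta_zA\|_t^t\,|z|^{-2d-1}dz=\|A\|^t_{\dot{\mathcal W}^{1/t,t}}.$$
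For an orthogonal projection $P$ we have $\|\Delta_zP\|_\infty\le1$, so $I_t(P)$ is nonincreasing in $t$.

Let $P,P'$ be idempotents with difference $D$. Then $D^2$ commutes with both, and $PP'P=P(1-D^2)$. If they are self-adjoint, then also $|[P,P']|^2=D^2-D^4$.

Fix $1<p<\infty$ and an integer $n$ with $2n\ge p$. For $f=1$, the next lemma reduces to the index formula of [8] and its additivity. Its proof adapts the usual parametrix argument for additivity of the Fredholm index.

**Lemma 6.** Let $P_0,P_1,P_2\in\mathcal P_h$ and $D_{ab}=P_a-P_b$. Let $f$ be bounded, with $\|[f,P_a]\|_p\le\eta$ for $a=0,1,2$. Then
$$|\tau(f(D_{01}^{2n+1}-D_{01}))|\le2n\eta,\tag{12}$$
$$|\tau(f(D_{01}^{2n+1}+D_{12}^{2n+1}+D_{20}^{2n+1}))|\le C_n\,\eta\max_{a,b}\|D_{ab}\|_p^{p-1}.\tag{13}$$

*Proof.* Work in the universal unital algebra $\mathcal A$ generated by three idempotents. Let $\mathcal I$ be the ideal generated by their differences, and put $\mathcal J=\mathcal I^{2n}$. Write $\equiv$ for equality modulo the span of $[\mathcal A,\mathcal J]$.

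Call $(X,Y)$ a *pair from $a$ to $b$* if $X\in P_b\mathcal AP_a$, $Y\in P_a\mathcal AP_b$, and both $P_a-YX$ and $P_b-XY$ lie in $\mathcal J$. Define
$$\iota(X,Y)=(P_a-YX)-(P_b-XY).$$

(i) *Modulo $\equiv$, $\iota$ does not depend on $Y$.* If $(X,Y')$ is another pair, then $Y-Y'=(P_a-Y'X)Y-Y'(P_b-XY)\in\mathcal J$. The two values of $\iota$ differ by $[X,Y-Y']\equiv0$.

(ii) *$\iota$ is additive.* Let $(X_1,Y_1)$ go from $a$ to $b$, and $(X_2,Y_2)$ from $b$ to $c$. Put $Z=P_b-X_1Y_1$ and $Z'=P_b-Y_2X_2$. Then $(X_2X_1,Y_1Y_2)$ is a pair from $a$ to $c$, and
$$\iota(X_2X_1,Y_1Y_2)-\iota(X_1,Y_1)-\iota(X_2,Y_2)=Y_1Z'X_1-X_2ZY_2+Z-Z'.$$
The right side is $\equiv Z'(P_b-Z)-Z(P_b-Z')+Z-Z'=[Z,Z']\equiv0$.

(iii) *An explicit pair.* Take $X=P_bP_a$ and $Y=P_aP_b\sum_{j=0}^{n-1}D_{ab}^{2j}$. Then $YX=P_a(1-D_{ab}^{2n})$ and $XY=P_b(1-D_{ab}^{2n})$. So $(X,Y)$ is a pair, and $\iota(X,Y)=D_{ab}^{2n+1}$.

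In particular, $D_{ab}^{2n+1}-D_{ab}=[X,Y]$. Now $\tau(f[X,Y])=\tau([f,X]Y)$, with $\|[f,X]\|_p\le2\eta$ and $\|Y\|_{p'}\le n$. This proves (12).

Next compose the pairs in (iii) along $0\to1\to2\to0$. The first component of the result is $X=P_0P_2P_1P_0=P_0-Z$, with $Z\in\mathcal I$. Together with $Y'=P_0+Z+\dots+Z^{2n-1}$ it forms a pair with $\iota(X,Y')=0$, because $XY'=Y'X=P_0-Z^{2n}$. By (i) and (ii),
$$D_{01}^{2n+1}+D_{12}^{2n+1}+D_{20}^{2n+1}=\sum_i[S_i,S_i'],$$
where the finitely many polynomials $S_i\in\mathcal A$ and $S_i'\in\mathcal J$ depend only on $n$.

The Leibniz rule gives $\|[f,S_i]\|_p\lesssim\eta$. Hölder's inequality gives
$$\|S_i'\|_{p'}\lesssim\max\|D_{ab}\|_{2np'}^{2n}\le\max\|D_{ab}\|_p^{p-1}.$$
This proves (13). ∎

**Proposition 7.** If $P\in\mathcal P_h$ and $I_p(P)\le C_0\Lambda$, then
$$I_{2n+1}(P)\ge K_d\Lambda-C\log\Lambda,\qquad C=C(d,p,n,C_0).$$

*Proof. Step 1: a priori bounds.* Average the $p$-th power of $\|\Delta_zP\|_p\le\|\Delta_wP\|_p+\|\Delta_{z-w}P\|_p$ over the ball $|w-z/2|\le|z|/2$. This gives
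$$\|\Delta_zP\|_p\lesssim(\Lambda|z|)^{1/p},\qquad\text{and hence}\qquad\|P-G_rP\|_p\lesssim(\Lambda r)^{1/p}.\tag{14}$$

Let $\ell=\Lambda^{-2p-1}$. Given $z$ and an integer $k\ge0$, put
$$y=2^kz,\qquad D=\Delta_yP,\qquad f=G_\ell D.$$
Then $\|f\|_\infty\le1$. Fourier inversion gives $f=\int c(\zeta)e^{-\ell^2|\zeta|^2/2}W_{\hbar\zeta}\,d\zeta$, with $\|c\|_{L^2}\lesssim\|D\|_2\le2$.

Since $\|[W_{\hbar\zeta},T_wP]\|_p=\|\Delta_{\hbar\zeta}P\|_p$, Cauchy–Schwarz and (14) give
$$\eta:=\sup_w\|[f,T_wP]\|_p\lesssim(\Lambda h)^{1/p}\ell^{-d-1}=h^{1/p}\Lambda^{b},$$
where $b$ depends only on $d$ and $p$.

*Step 2: comparing the scales $z$ and $y$.* Bisect the segment $[0,y]$ repeatedly, $k$ times in all, and apply (13) at each bisection. For $0\le i<k$ there are $2^{k-i-1}$ bisections into steps $2^iz$. By (14), each costs $O(\eta(\Lambda2^i|z|)^{1/p'})$. Summing these errors and using (12),
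$$\tau(fD)\le2^k\|\Delta_zP\|_{2n+1}^{2n+1}+C\eta+C2^k\eta(\Lambda|z|)^{1/p'}.\tag{15}$$

Let $m$ be the Husimi function $\widetilde P$ in semiclassical units. Then $0\le m\le1$ and $\int m\,dw=1$. By (2),
$$\tau(P\,T_yG_{\sqrt\hbar}P)=\int m(w)m(w-y)\,dw.$$
We have $\tau(D^2)=2-2\tau(P\,T_yP)$. Use (14) at the scales $\ell$ and $\sqrt\hbar\le\ell$, noting that $(\Lambda\ell)^{1/p}=\Lambda^{-2}$. This gives
$$\tau(fD)\ge2-2\int m(w)m(w-y)\,dw-C\Lambda^{-2}.\tag{16}$$

*Step 3: isoperimetry.* Among all $m$ with $0\le m\le1$ and $\int m=1$, the integral
$$\iint m(w)m(w')\mathbf 1_{|w-w'|\le\rho}\,dw\,dw'$$
is largest for $m=\mathbf 1_\Omega$. This follows from Riesz's rearrangement inequality and then the bathtub principle in each factor [12]. For $m=\mathbf 1_\Omega$, the main term of (16) is
$$|\Omega\,\triangle\,(\Omega+y)|=\kappa|y|+O(|y|^2),\qquad\kappa=2v_{2d-1}v_{2d}^{-1+1/(2d)}.$$

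Put $a=p(b+2)$ and let $h\Lambda^a\le r\le\Lambda^{-1}$. Choose $k$ so that $\rho=2^kr$ lies in $(\frac1{2\Lambda},\frac1\Lambda]$. Average (15) and (16) over $|z|\le r$ and divide by $\rho$:
$$\frac1{v_{2d}r^{2d+1}}\int_{|z|\le r}\|\Delta_zP\|_{2n+1}^{2n+1}dz\ \ge\ \frac{2d\,\kappa}{2d+1}-C\big(\Lambda^{-1}+(h/r)^{1/p}\Lambda^{b+1}\big).$$
By the choice of $a$, the error is $O(\Lambda^{-1})$.

Finally, use $|z|^{-2d-1}=(2d+1)\int_{|z|}^\infty r^{-2d-2}dr$ and keep only the above range of $r$. We obtain
$$I_{2n+1}(P)\ge(2d\,v_{2d}\,\kappa-C/\Lambda)\,(\Lambda-(a+1)\log\Lambda).$$
Since $2d\,v_{2d}\,\kappa=K_d$, the proposition follows. ∎

**The lower bound over $\mathcal P_h$.** We may assume $I_p(P)\le K_d\Lambda$. Proposition 7 then applies, and $I_p(P)\ge I_{2n+1}(P)$.

**The lower bound over $\mathcal E_h$.** We may assume $I_p(E)\le K_d\Lambda$. Let $P$ be the orthogonal projection onto the range of $E$. By (10), $I_p(P)\le2^pK_d\Lambda$, so Proposition 7 applies to $P$.

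Put $P'=T_zP$ and $D=P'-P$. We have
$$D+[P,P']=P'(1-P)-P(1-P'),\qquad D^2=(1-P)P'+(1-P')P.$$
So (9) and cyclicity of the trace give
$$\tau(D^{2n})=\tau\big((\Delta_zE)(D+[P,P'])D^{2n-2}\big).$$

Since $2n\ge p$, we have $\|D^{2n-1}\|_{p'}\le\tau(D^{2n})^{1/p'}$. Also
$$\|[P,P']D^{2n-2}\|_{p'}\le\delta_n\|D\|_p^{p-1},\qquad\delta_n=\max_{0\le t\le1}t^{2n-p}\sqrt{1-t^2},$$
and $\delta_n\to0$ as $n\to\infty$. Hölder's inequality, Young's inequality and (10) now give
$$\tau(D^{2n})\le(1+p2^{p-1}\delta_n)\|\Delta_zE\|_p^p.$$
Hence
$$(1+p2^{p-1}\delta_n)I_p(E)\ge I_{2n}(P)\ge I_{2n+1}(P)\ge K_d\Lambda-C\log\Lambda.$$
Divide by $\Lambda$, let $h\to0$, and then let $n\to\infty$. ∎

## 7. The upper bound in Theorem C

Let $H=|x|^2-\hbar^2\Delta$, and let $F_N$ be the projection of Section 4 in semiclassical units. Complete its top level $k$ to obtain a spectral projection $F=\mathbf 1_{H\le e}$. Then $k=(d!)^{1/d}h^{-1}+O(1)$, and each level up to $k$ has $\tau$-trace $O(h)$.

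By (6), both $Q=F_N$ and $Q=F$ satisfy
$$\|\partial_jQ\|_t\lesssim h^{1/t-1},\qquad\|\Delta_zQ\|_t^t\lesssim\min(|z|^th^{1-t},1)\qquad(1\le t<\infty).\tag{17}$$
For $t>1$, the regions $|z|\le h$ and $|z|\ge1$ therefore contribute $O(1)$ to $I_t(Q)$.

Lidskii's inequality gives $\big|\|X\|_p^p-\|Y\|_p^p\big|\le p\|X-Y\|_1$ for self-adjoint finite-rank contractions $X,Y$. Apply it on the remaining region, using $\|F-F_N\|_1\lesssim h$. We get $I_p(F_N)=I_p(F)+O(1)$. It remains to show $I_p(F)\le K_d\Lambda+C$.

**The case $p\ge2$.** By monotonicity it suffices to compute $I_2(F)$. In units $\hbar=1$, the Hermite–Laguerre formula [9] gives
$$\widehat F(\zeta)=e^{-|\zeta|^2/4}L_k^{(d)}(|\zeta|^2/2).$$
Also $\int|e^{i\sigma(z,\zeta)}-1|^2|z|^{-2d-1}dz=2\pi v_{2d-1}|\zeta|$. Plancherel and rescaling therefore yield
$$I_2(F)=h^d\hbar^{-1/2}\,\frac{2\sqrt2\,\pi\,v_{2d-1}}{(d-1)!}\int_0^\infty x^{d-1/2}e^{-x}L_k^{(d)}(x)^2\,dx.$$

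The Laguerre generating function gives
$$L_k^{(d)}=\sum_{j=0}^kc_jL_{k-j}^{(d-1/2)},\qquad c_j=4^{-j}\binom{2j}j,\qquad c_j^2=\frac1{\pi j}+O(j^{-2})\quad(j\ge1).$$
By orthogonality, the integral equals
$$\sum_{j=0}^kc_j^2\,\frac{\Gamma(k-j+d+\frac12)}{(k-j)!}=k^{d-1/2}\Big(\frac{\log k}\pi+O(1)\Big),$$
because each gamma quotient is $k^{d-1/2}(1+O((j+1)/k))$. Substituting the value of $k$ and $v_{2d}=\pi^d/d!$ gives $I_2(F)=K_d\Lambda+O(1)$.

**The case $1<p<2$.** Let $h\le|z|\le1$, $F'=T_zF$ and $D=F'-F$. The operator $H-T_zH$ is affine in position and momentum, with coefficients $O(|z|)$. So (17) gives
$$\|[H,F']\|_2=\|[H-T_zH,F']\|_2\lesssim|z|h^{1/2}.$$

For $\delta\ge h$, split $F=\mathbf 1_{H\le e-\delta}+\mathbf 1_{e-\delta<H\le e}$. The second term has $\tau$-trace $O(\delta)$. Comparing matrix elements in the Hermite basis gives
$$\|(1-F)F'\mathbf 1_{H\le e-\delta}\|_2\le\delta^{-1}\|[H,F']\|_2.$$
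With $\delta=(h|z|^2)^{1/3}$, we obtain
$$\tau(D^2-D^4)=2\|(1-F)F'F\|_2^2\lesssim\delta+\delta^{-2}h|z|^2\lesssim|z|\,(h/|z|)^{1/3}.$$

For $0\le t\le1$ we have $t^p-t^2\le t^{2-p}(t^2-t^4)^{p-1}$. Hölder's inequality and the bound $\|D\|_1\lesssim|z|$ from (17) give
$$\|D\|_p^p-\|D\|_2^2\le\|D\|_1^{2-p}\,\tau(D^2-D^4)^{p-1}\lesssim|z|\,(h/|z|)^{(p-1)/3}.$$
The integral of the right side against $|z|^{-2d-1}dz$ over $h\le|z|\le1$ is $O(1)$. Hence $I_p(F)\le I_2(F)+C$.

Since $F_N\in\mathcal P_h\subset\mathcal E_h$, this completes the proof of Theorem C. ∎
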